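\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}

\title{Large Sets of Pseudosimilar Vertices from Stable Switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two vertices of a graph are pseudosimilar if their deletions leave isomorphic
graphs, although no automorphism takes one to the other.
It is a problem going back to Kimble, Schwenk and Stockmeyer to determine how
small a graph with $k$ mutually pseudosimilar vertices can be.
The best construction known to us, due to Lauri, uses $O(k^{3/2})$ vertices.
We show that $O(k\log k)$ vertices suffice.
Thus the largest such set in a graph on $n$ vertices has size $n^{1-o(1)}$,
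which determines the exponent in this problem.
Our graphs are switching-stable, in a sense modelled on work of McKay and
Schweitzer, and we prove that the order $k\log k$ is optimal for constructions
of this kind. Whether some other construction achieves $O(k)$ remains open.
\end{abstract}

\section{Introduction}

The reconstruction problem of Kelly and Ulam~\cite{Kelly,Ulam} concerns the
information carried by the cards of a graph~$G$, which are the unlabelled
graphs $G-v$ obtained by deleting one vertex.
Two vertices are \emph{similar} if some automorphism maps one to the other, and
similar vertices clearly give the same card.
The converse is false, as was shown by Harary and Palmer~\cite{HararyPalmer}.
Vertices that give the same card without being similar are called
\emph{pseudosimilar}.
Godsil and Kocay~\cite{GodsilKocay} explained how all pairs of pseudosimilar
vertices arise. Accounts of the subject can be found in the
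survey~\cite{LauriSurvey} and the book~\cite{LauriScapellato}.

Much less is understood about sets of vertices that are \emph{mutually}
pseudosimilar, meaning that every two of them are pseudosimilar.
In a transitive tournament the whole vertex set has this property, but for
undirected graphs even small examples take some work.
Kimble, Schwenk and Stockmeyer~\cite{KSS} converted the transitive tournament
into a graph with $k$ mutually pseudosimilar vertices and $O(k^2)$ vertices in
all. A recursive construction of Krishnamoorthy and Parthasarathy~\cite{KP}
gives $O(k^{\log 3/\log 2})$, and by running the recursion with other
permutation groups Lauri~\cite{Lauri} obtained $O(k^{3/2})$.
We know of no later improvement.
The open problem is to find the true order of growth, and in particular to
decide whether it is linear; see~\cite{LauriSurvey,Lauri,LauriScapellato}.
For the different question of how many cards two non-isomorphic graphs can
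share, there is recent work of Ivanov~\cite{Ivanov}.

Our terminology comes from the switching reconstruction problem of Bondy and
Mercier~\cite{BondyMercier}, in which one reverses the arcs at a vertex of a
digraph instead of deleting the vertex.
McKay and Schweitzer~\cite{McKaySchweitzer} classified the oriented graphs that
are \emph{switching-stable}, that is, isomorphic to all their switchings.
Their idea was to study the permutations that carry the digraph to its
switchings. These form a group, and in the connected case it contains a Sylow
2-subgroup of the symmetric group, which is the automorphism group of a binary
tree.

In our setting, analogous permutations are a source of isomorphic cards.
A switching at $u$ is invisible once $u$ is deleted, so a permutation that
realizes the switching and takes $v$ to~$u$ is an isomorphism from $G-v$
to~$G-u$. It is therefore enough to find a switching-stable graph without
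automorphisms in which these permutations move $u$ to many places.
We let only the leaves of a binary tree switch, but allow each of them many
switchings. The interior of the tree is made from the parity gadgets of Cai,
F\"urer and Immerman~\cite{CFI}, which pass the effect of a switching up to the
root. There it is converted into a translation of the leaves.

\paragraph{Our results:}
For every $d\ge2$ we construct a connected graph with trivial automorphism
group that has $2^d$ mutually pseudosimilar vertices and at most $(4d+2)2^d$
vertices in all. Let $p(n)$ denote the largest size of a set of mutually
pseudosimilar vertices in a graph on $n$ vertices. It follows that
\[
  \frac{n}{8\log_2 n} < p(n) \le n \qquad\text{for all } n\ge 40,
\]
whereas the earlier constructions give a lower bound of order $n^{2/3}$.

We also show that a graph whose $k$ mutually pseudosimilar vertices come from a
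stable system of switchings has at least $k\log_2k+k$ vertices.
Our graphs meet this bound within a factor of $4+o(1)$.
We do not prove such a bound for arbitrary graphs, so we determine $p(n)$ only
up to a logarithmic factor, and the question of linear growth is not decided.
The proofs use no outside results.

\paragraph{Structure of the paper:}
After fixing notation and relating cards to switchings
(Section~\ref{sec:prelims}), we build a switching-stable graph with coloured
vertices (Section~\ref{sec:stable}). Removing the colours gives the main
theorem (Section~\ref{sec:main}). We then prove the lower bound for stable
systems (Section~\ref{sec:systems}) and close with the questions that remain
(Section~\ref{sec:final}).

\section{Preliminaries}\label{sec:prelims}

All graphs from now on are finite, simple, undirected and labelled, and we
distinguish between equal graphs ($=$) and isomorphic graphs ($\cong$).
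Let $G$ be a graph with vertex set~$V$.
Permutations of $V$ are written as exponents and composed from left to right.
The graph $G^\gamma$ has vertex set $V$ and edges $u^\gamma v^\gamma$, where
$uv$ runs over the edges of~$G$.
A \emph{coloured graph} is a graph together with a partition of its vertex set
into \emph{colour classes}, and a permutation is \emph{colour-preserving} if it
maps each class to itself.

For $u\in V$ and $A\subseteq V\setminus\{u\}$, \emph{switching $u$ on $A$}
means exchanging edges and non-edges between $u$ and the vertices of~$A$.
The resulting graph is denoted by~$G_{u,A}$.
The first of the following two observations produces isomorphic cards, and the
second shows that pseudosimilar vertices require different switchings.

\begin{lemma}\label{lem:cards}
Let $\gamma$ be a permutation of $V$ with $v^\gamma=u$. Then $\gamma$ restricts
to an isomorphism from $G-v$ to $G-u$ if and only if $G^\gamma=G_{u,A}$ for
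some $A\subseteq V\setminus\{u\}$.
\end{lemma}

\begin{proof}
The image of $G-v$ under $\gamma$ is $G^\gamma-u$. This equals $G-u$ exactly
when $G^\gamma$ and $G$ differ only in pairs that contain~$u$.
\end{proof}

\begin{lemma}\label{lem:similar}
If $G^\gamma=G^\delta$ and $v^\gamma=w^\delta$, then $v$ and $w$ are similar
in~$G$.
\end{lemma}

\begin{proof}
The permutation $\gamma\delta^{-1}$ is an automorphism of $G$ that takes $v$
to~$w$.
\end{proof}

\section{A switching-stable coloured graph}\label{sec:stable}

Fix an integer $d\ge2$. We regard the words over $\F$ of length at most $d$ as
the nodes of a binary tree. The root is the empty word~$\varepsilon$, the
children of $s$ are $s0$ and $s1$, and the set of leaves is $L=\F^d$.
The length of $s$ is~$|s|$, and words of equal length are added coordinatewise.

We define a family of coloured graphs on a common vertex set. The vertices are
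\begin{itemize}\itemsep=0pt
\item a vertex $u_x$ for each $x\in L$, and
\item a vertex $[i,s,a]$ for each $i\in\{1,\ldots,d\}$, each word $s$ with
  $|s|<d$, and each $a=(a_0,a_1)\in\F^2$.
\end{itemize}
There are $2^d+4d(2^d-1)$ of them. The $d^2+1$ colour classes are
$U=\{u_x\mid x\in L\}$ and
\[
  B_{i,h}=\{[i,s,a] \mid |s|=h,\ a\in\F^2\}
  \qquad (1\le i\le d,\ 0\le h<d).
\]
Informally, for each $i$ we have a copy of the tree in which the vertex
$[i,s,a]$ assigns the bit $a_0$ to the child $s0$, the bit $a_1$ to the child
$s1$, and the sum $a_0+a_1$ to $s$ itself. Edges record agreement between these
assignments.

Let $w\colon L\to\F^d$ be any function, and write $w_i(x)$ for the $i$th
coordinate of $w(x)$. The graph $X_w$ has exactly the following edges, where
$c$ denotes an element of~$\F$.
\begin{enumerate}\itemsep=0pt
\item[(E1)] For $|s|\le d-2$, the vertices $[i,s,a]$ and $[i,sc,b]$ are
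  adjacent if $a_c=b_0+b_1$.
\item[(E2)] For $|s|=d-1$, the vertices $[i,s,a]$ and $u_{sc}$ are adjacent if
  $a_c=w_i(sc)$.
\item[(E3)] For $x\in L$, the vertices $[i,\varepsilon,a]$ and $u_x$ are
  adjacent if $a_0+a_1=x_i$.
\end{enumerate}
Since $d\ge2$, no pair of vertices is governed by two rules.
We write $X$ for the graph $X_w$ with $w=0$.

Only (E2) depends on~$w$. For $x=sc\in L$ and $t\in\F^d$, put
\[
  A(x,t)=\{[i,s,a]\mid t_i=1,\ a\in\F^2\}.
\]
Adding $t$ to the value $w(x)$ is the same as switching $u_x$ on $A(x,t)$.
Thus the graphs $X_w$ are the graphs obtained from $X$ by sequences of these
switchings. We now show that they are all isomorphic to $X$, and find out how
the isomorphisms act on~$U$.

\begin{lemma}\label{lem:stable}
Let $w\colon L\to\F^d$ and let $t=\sum_{x\in L}w(x)$. Then there is a
colour-preserving permutation $\gamma$ such that $X^\gamma=X_w$ and
$u_x^\gamma=u_{x+t}$ for all $x\in L$.
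\end{lemma}

\begin{proof}
Extend $w$ to all nodes of the tree by letting $w(s)$ be the sum of $w(x)$ over
the leaves $x$ that begin with~$s$. Then
\[
  w(s)=w(s0)+w(s1)\quad\text{for } |s|<d, \qquad\text{and}\qquad
  w(\varepsilon)=t.
\]
For a word $s$ of length $h$, put $\bar s=s+t_1\cdots t_h$.
The map $s\mapsto\bar s$ is an automorphism of the tree. More precisely, if
$|s|=h<d$ and $c\in\F$, then $\overline{sc}=\bar s c'$, where $c'=c+t_{h+1}$.

Define $\gamma$ by $u_x^\gamma=u_{\bar x}$ and $[i,s,a]^\gamma=[i,\bar s,a']$,
where the two entries of $a'$ are given by
\begin{equation}\label{eq:child}
  a'_{c'}=a_c+w_i(\overline{sc}) \qquad (c\in\F).
\end{equation}
For fixed $i$ and $s$ the map $a\mapsto a'$ is a bijection, so $\gamma$ is a
colour-preserving permutation. Adding the two equations in~\eqref{eq:child}
gives
\begin{equation}\label{eq:parent}
  a'_0+a'_1=a_0+a_1+w_i(\bar s).
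\end{equation}

The pairs of vertices governed by any one of the three rules are permuted
by~$\gamma$, and all other pairs are non-edges in both $X$ and~$X_w$.
It therefore suffices to check the rules one at a time.

A pair $[i,s,a]$, $[i,sc,b]$ governed by (E1) is mapped to
$[i,\bar s,a']$, $[i,\bar sc',b']$. Applying \eqref{eq:child} to the first
vertex and \eqref{eq:parent} to the second, we have
\[
  a'_{c'}=a_c+w_i(\overline{sc})
  \qquad\text{and}\qquad
  b'_0+b'_1=b_0+b_1+w_i(\overline{sc}).
\]
Hence $a_c=b_0+b_1$ if and only if $a'_{c'}=b'_0+b'_1$.

A pair $[i,s,a]$, $u_{sc}$ governed by (E2) is an edge of $X$ if and only if
$a_c=0$. By~\eqref{eq:child} this is equivalent to $a'_{c'}=w_i(\bar sc')$,
which says that the image of the pair is an edge of~$X_w$.

Finally, consider a pair $[i,\varepsilon,a]$, $u_x$ governed by (E3).
By~\eqref{eq:parent} we have $a'_0+a'_1=a_0+a_1+t_i$, while $\bar x_i=x_i+t_i$.
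Hence $a_0+a_1=x_i$ if and only if $a'_0+a'_1=\bar x_i$.
\end{proof}

Although $X$ is isomorphic to each of its switchings, it has no symmetry of its
own.

\begin{lemma}\label{lem:rigid}
The only colour-preserving automorphism of $X$ is the identity.
\end{lemma}

\begin{proof}
Let $\gamma$ be a colour-preserving automorphism and let $1\le i\le d$.
Put $z_{i,s}=[i,s,(0,0)]$ if $|s|<d$, and $z_{i,s}=u_s$ if $|s|=d$.
Let $Z_{i,h}=\{z_{i,s}\mid |s|=h\}$, so that $Z_{i,d}=U$.
By (E1) and (E2), if $|s|=h<d$ then the set of neighbours of $[i,s,a]$ in
$Z_{i,h+1}$ is
\begin{equation}\label{eq:nbrs}
  \{z_{i,sc}\mid c\in\F,\ a_c=0\}.
\end{equation}
(Rule (E3) does not interfere, because $Z_{i,1}\ne U$.)

By~\eqref{eq:nbrs}, the set $Z_{i,h}$ consists of those vertices of $B_{i,h}$
that have two neighbours in $Z_{i,h+1}$. Since $\gamma$ preserves $Z_{i,d}$,
downward induction on $h$ shows that it preserves every~$Z_{i,h}$.
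In particular it fixes $z_{i,\varepsilon}$, the only element of~$Z_{i,0}$.
By (E3), the neighbours of this vertex in $U$ are the $u_x$ with $x_i=0$.
As this holds for every~$i$, we conclude that $\gamma$ fixes each vertex
of~$U$.

If $a\ne(1,1)$, then the set~\eqref{eq:nbrs} is nonempty and determines both
$s$ and~$a$. A second downward induction on $h$ now shows that $\gamma$ fixes
every vertex $[i,s,a]$ with $a\ne(1,1)$.

It remains to consider the vertices $[i,s,(1,1)]$. If $s=\varepsilon$, this is
the only vertex of its class not yet known to be fixed. If $s=rc$, its
neighbours in $B_{i,|r|}$ are the two vertices $[i,r,a]$ with $a_c=0$.
Both of these are fixed, and together they determine $r$ and~$c$.
Hence $[i,s,(1,1)]$ is fixed as well.
\end{proof}

\section{Graphs with many pseudosimilar vertices}\label{sec:main}

To obtain an ordinary graph, we replace the colours by a small number of extra
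vertices.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge(4d+1)2^d+d^2-4d+2$. Then there is a connected graph on
$n$ vertices that has trivial automorphism group and contains $2^d$ mutually
pseudosimilar vertices.
\end{theorem}

\begin{proof}
Let $N=2^d+4d(2^d-1)$ be the number of vertices of $X$, let $m=d^2+1$, and let
$\ell=n-N-1$. The assumption on $n$ says that $\ell\ge m$.
List the colour classes as $C_1,\ldots,C_m$, with $C_1=B_{1,0}$ and
$C_m=B_{1,d-1}$.
Form $G_w$ from $X_w$ by adding a vertex $q$ adjacent to all vertices of $X_w$,
adding a path $p_1p_2\cdots p_\ell$, and joining $p_j$ to all vertices of $C_j$
for $1\le j\le m$. Write $G$ for the graph $G_w$ with $w=0$.
It is connected and has $n$ vertices.

We first show that $\Aut(G)$ is trivial. In $X$, a vertex of $U$ has
degree~$4d$, a vertex $[i,\varepsilon,a]$ has degree $2^{d-1}+4$, and every
other vertex has degree at most~$6$. Each of these numbers is at most
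$2^{d+1}$, and so is the size of each colour class. Hence every vertex of $G$
other than $q$ has degree at most $2^{d+1}+2$, whereas $q$ has degree
$N\ge 9\cdot2^d-8>2^{d+1}+2$.
An automorphism of $G$ therefore fixes~$q$, and so it preserves the path induced
by the other vertices not adjacent to~$q$.
It cannot reverse this path, since $p_1$ has degree~$5$ and $p_\ell$ has degree
$2^{d+1}+1$ or~$1$. Thus it fixes every $p_j$ and preserves every $C_j$.
By Lemma~\ref{lem:rigid} it is the identity.

Now let $x,y\in L$. Define $w$ by $w(x)=x+y$ and $w(x')=0$ for $x'\ne x$.
Take the permutation $\gamma$ given by Lemma~\ref{lem:stable}, and extend it by
fixing $q,p_1,\ldots,p_\ell$. Since $\gamma$ preserves the colour classes, we
have
\begin{equation}\label{eq:transitive}
  G^\gamma=G_w=G_{u_x,\,A(x,x+y)}
  \qquad\text{and}\qquad
  u_y^\gamma=u_x.
\end{equation}
By Lemma~\ref{lem:cards}, $G-u_y\cong G-u_x$. As $\Aut(G)$ is trivial, the
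$2^d$ vertices of $U$ are mutually pseudosimilar.
\end{proof}

For example, $d=2$ gives four mutually pseudosimilar vertices in a graph on
$34$ vertices.

\begin{corollary}\label{cor:main}
For every $k\ge3$, some graph on fewer than $8k\log_2k+12k$ vertices contains
$k$ mutually pseudosimilar vertices. For every $n\ge40$ we have
$p(n)>n/(8\log_2n)$.
\end{corollary}

\begin{proof}
Since $d^2-4d+2\le2^d$, Theorem~\ref{thm:main} applies whenever $d\ge2$ and
$n\ge(4d+2)2^d$.
For the first statement take $d=\lceil\log_2k\rceil$, so that $d<\log_2k+1$
and $k\le2^d<2k$.

For the second, take the largest $d$ with $(4d+2)2^d\le n$. Then $d\ge2$, and
by maximality $2^d>n/(8d+12)$. Also $n\ge10\cdot2^d>2^{d+3}$, which gives
$8d+12<8\log_2n$.
\end{proof}

\section{Stable systems of switchings}\label{sec:systems}

In this section we show that the logarithmic factor is inherent in the method.
If $2^N$ labelled switchings of a graph on $n$ vertices form one orbit of a
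permutation group, then $2^N$ divides $n!$ and so $n>N$. This is the index
argument used in~\cite{McKaySchweitzer}. We derive a bound of the same strength
without assuming any group structure, and using only switchings at two
vertices.

A \emph{switching system} in a graph $G$ consists of a set $U\subseteq V$ with
$|U|\ge2$ and, for each $u\in U$, a family $\A_u$ of subsets of $V\setminus U$
that contains the empty set. We call the system
\begin{itemize}\itemsep=0pt
\item \emph{stable} if, for all distinct $u,v\in U$ and all $A\in\A_u$ and
  $B\in\A_v$, switching $u$ on $A$ and $v$ on $B$ gives a graph isomorphic
  to~$G$, and
\item \emph{transitive} if, for all $u,v\in U$, there are $A\in\A_u$ and a
  permutation $\gamma$ with $G^\gamma=G_{u,A}$ and $v^\gamma=u$.
\end{itemize}
In the graph of Theorem~\ref{thm:main}, the families
$\A_{u_x}=\{A(x,t)\mid t\in\F^d\}$ form a system that is stable by
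Lemma~\ref{lem:stable} and transitive by~\eqref{eq:transitive}.

\begin{lemma}\label{lem:dimension}
Every stable switching system in a graph on $n$ vertices satisfies
\[
  \sum_{u\in U}\log_2|\A_u|\le n-|U|.
\]
\end{lemma}

\begin{proof}
Let $Y=V\setminus U$, and let $g\in\mathbb{R}^Y$ be the vector of degrees in
$G$ of the vertices of~$Y$. Switching $u$ on $A\in\A_u$ adds to $g$ a vector
$r(u,A)$. Its entry at $y$ is $0$ if $y\notin A$, is $-1$ if $y$ is a neighbour
of $u$ in~$A$, and is $1$ otherwise.

Taking $B=\emptyset$ in the definition of stability gives $G_{u,A}\cong G$.
In particular the switching keeps the number of edges, and so it keeps the
degree of~$u$. It does not affect the other vertices of~$U$.
Thus neither one such switching, nor two at different vertices, changes any
degree in~$U$.

Let $u\ne v$, $A\in\A_u$ and $B\in\A_v$, and put $r=r(u,A)$ and $r'=r(v,B)$.
Isomorphic graphs have the same sum of squared degrees, so
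\[
  \|g\|^2=\|g+r\|^2=\|g+r'\|^2=\|g+r+r'\|^2 .
\]
It follows that
\[
  2\langle r,r'\rangle=\|g+r+r'\|^2-\|g+r\|^2-\|g+r'\|^2+\|g\|^2=0 .
\]
Hence the spaces $E_u=\operatorname{span}\{r(u,A)\mid A\in\A_u\}$ are pairwise
orthogonal, and their dimensions add up to at most~$|Y|$.

For each $u$ there is a set of $\dim E_u$ coordinates that determines every
vector of~$E_u$. The vectors $r(u,A)$ with $A\in\A_u$ are distinct, and in each
coordinate they take at most two values. Therefore $|\A_u|\le2^{\dim E_u}$, and
the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $U$ be a set of $k$ mutually pseudosimilar vertices in a graph on $n$
vertices. If $U$ carries a stable transitive switching system, then
$n\ge k\log_2k+k$.
\end{theorem}

\begin{proof}
Fix $u\in U$. By transitivity, each $v\in U$ gives a set $A\in\A_u$ and a
permutation $\gamma$ with $G^\gamma=G_{u,A}$ and $v^\gamma=u$.
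By Lemma~\ref{lem:similar}, two vertices that give the same set are similar, so
they are equal. Hence $|\A_u|\ge k$ for every $u\in U$, and
Lemma~\ref{lem:dimension} completes the proof.
\end{proof}

In summary, when $k\ge4$ is a power of~$2$, the least order of a graph with $k$
mutually pseudosimilar vertices carrying a stable transitive system lies between
$k\log_2k+k$ and $4k\log_2k+2k$.

\section{Concluding remarks}\label{sec:final}

Corollary~\ref{cor:main} shows that $\log p(n)/\log n$ tends to~$1$, but we do
not know whether $p(n)=o(n)$.
By Lemma~\ref{lem:cards}, every set of mutually pseudosimilar vertices comes
from switchings at those vertices. What Theorem~\ref{thm:lower} assumes in
addition is that these switchings leave the edges inside the set alone, and
that two of them at different vertices can be performed together.
A family of linear order would have to violate one of these conditions.
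The transitive tournament does so among digraphs, and we have not found an
undirected analogue.

The pseudosimilar vertices in Theorem~\ref{thm:main} have degree $4d+2$, and
the construction relies on each of them having $2^d$ alternative
neighbourhoods within a set of only $4d$ vertices.
An endvertex, or an edge, has far fewer alternatives within a set of that size.
Our method therefore gives no improvement for mutually pseudosimilar
endvertices or edges, for which see~\cite{Lauri}.

\end{document}
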